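\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\jz}{\langle\zeta\rangle}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\tU}{\widetilde U}
\newcommand{\tW}{\widetilde W}
\newcommand{\tL}{\widetilde{\mathcal L}}
\newcommand{\ve}{\varepsilon}

\title[The primitive equations in $L^\infty(L^1)$]{Global well-posedness and non-uniqueness for the primitive equations in $L^\infty(L^1)$}
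\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35Q35; Secondary: 35A02, 76D03, 86A05.}
\keywords{primitive equations, rough data, non-decaying data, non-uniqueness}

\begin{document}

\begin{abstract}
We study the viscous primitive equations in a layer $\R^2\times J$ with solenoidal initial data $a\in L^\infty(\R^2;L^p(J))$. For $p>1$, every such datum has a unique global mild solution, which is smooth for positive times. No continuity, smallness, periodicity or decay is required. In the scaling invariant case $p=1$, global well-posedness holds when $\limsup_{t\to0}t^{1/2}\|e^{t\Delta}a\|_\infty$ is small. This condition cannot be removed: we construct a datum in $L^\infty(L^1)$ with uncountably many global mild solutions. The proofs rest on Gaussian bounds for the transport--diffusion operator, on the conservation of a bound for the large-scale energy density, and on an instability of a self-similar solution of the Burgers equation.
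\end{abstract}

\maketitle

\section{Introduction}

Let $J$ be a bounded interval and $\Omega=\R^2\times J$. The isothermal primitive equations for the velocity $u=(v,w)$, with horizontal part $v=(v_1,v_2)$, and the pressure $\pi$ read
\begin{equation}\label{eq:PE}
\partial_tv+u\cdot\nabla v-\Delta v+\nabla_H\pi=0,\qquad \partial_z\pi=0,\qquad \dv u=0,\qquad v(0)=a .
\end{equation}
The index $H$ refers to the horizontal variable $x\in\R^2$, and $z\in J$ is the vertical variable. We impose
\begin{equation}\label{eq:bc}
\partial_zv=0,\qquad w=0\qquad\text{on }\partial\Omega .
\end{equation}

Global weak solutions go back to Lions, Temam and Wang \cite{LTW}. Cao and Titi \cite{CT} obtained global strong solutions for large data in $H^1$, and Hieber and Kashiwabara \cite{HK} developed an $L^p$ theory. For data without derivatives, uniqueness was shown by Kukavica, Pei, Rusin and Ziane \cite{KPRZ} for continuous data and by Li and Titi \cite{LT} for bounded data with a small discontinuous part; see \cite{BI} for conditional results. Li, Liu, Titi and Wang \cite{LLTW} recently proved uniqueness of Leray--Hopf solutions in two dimensions. On the other hand, Boutros, Markfelder and Titi \cite{BMT} constructed non-unique generalized weak solutions by convex integration.

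Our starting point is the work of Giga, Gries, Hieber, Hussein and Kashiwabara \cite{G}. They found that $L^\infty(\R^2;L^1(J))$ is a scaling invariant space in which \eqref{eq:PE} can be solved. Their local solution exists for data $a=a_1+a_2$, where $a_1$ is uniformly continuous in $x$ and $a_2$ is small, and it is global if $a$ is periodic in $x$. The companion paper \cite{G2} treats mixed boundary conditions in $L^\infty(L^p)$, $p>3$, again for periodic data with a small discontinuous part.

The natural question is whether \emph{every} solenoidal datum in $L^\infty(L^p)$ has a unique global solution. We show that the answer is yes for $1<p\le\infty$ and no for $p=1$. For $p=1$ we also prove global well-posedness under a condition which only limits the vertical concentration of $a$. Three ideas are involved.

First, the vertical primitive of $v$ is a bounded stream matrix for $u$. Hence $\partial_t+u\cdot\nabla-\Delta$ is uniformly parabolic in divergence form, and the large drift $w\partial_z$ need not be treated as a perturbation. This way of absorbing a drift is due to Osada \cite{Os}; see also \cite{SSSZ}. Differences of solutions are measured through their vertical primitives, which is related in spirit to the negative vertical norms of \cite{LLTW}.

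Second, global solvability for non-decaying data is known for the planar Navier--Stokes equations \cite{GMS,Ze,Ga}, where it uses the maximum principle for the vorticity. No such principle is available here. We use instead that the uniformly local energy estimate (cf.\ \cite{LR}, and \cite{BT} for its use at large scales) has a life span depending only on the energy per unit area. At very large scales this quantity stays bounded by its initial value, up to a fixed factor, as long as the solution exists. We then localize the $L^6$ estimate of \cite{CT,CLT}.

Third, a solution $v(x_1,t)$ of the viscous Burgers equation, with $w=-z\partial_1v$, solves the pressureless form of \eqref{eq:PE} near the wall $z=0$. The datum $-2\alpha/x_1$ has a whole family of self-similar Burgers solutions, so the linearization has a neutral mode. (For non-uniqueness in the Burgers equation via the Cole--Hopf transform see \cite{Dix,Je}.) We show that this mode becomes unstable if the inflow increases slightly with height, and that the instability survives a slow cut-off which brings the datum into $L^\infty(L^1)$. The passage from self-similar instability to non-uniqueness follows the scenario of Jia and \v Sver\'ak \cite{JS}. For the Navier--Stokes equations it was realized with a force in \cite{ABC} and with computer assistance in \cite{HWY}; see \cite{CP} for a different mechanism with critical data.

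The results are stated in Section~\ref{s:main}. Sections~\ref{s:loc} and~\ref{s:glob} contain the short-time and the global estimates, Sections~\ref{s:burg} and~\ref{s:inst} the unstable flow. The theorems are proved in Section~\ref{s:proofs}.

\section{Preliminaries and main results}\label{s:main}

After rescaling, $J=(0,1)$. We extend $v$ evenly and $w$ oddly to $2$-periodic functions of $z$. Put
\[
\overline f=\int_0^1f\,dz,\qquad If=\int_0^z(f-\overline f)\,dz',\qquad \|f\|_{\infty,p}=\operatorname*{ess\,sup}_{x\in\R^2}\|f(x,\cdot)\|_{L^p(J)} .
\]
The space $L^\infty_\sigma(L^p)$ consists of the fields with $\|v\|_{\infty,p}<\infty$ and $\dv_H\overline v=0$. The vertical velocity is $w=-\dv_HIv$.

Let $S(t)$ be the heat semigroup on $\R^3$ and let $R_1,R_2$ be the horizontal Riesz transforms. For $0<t\le1$ and $p\le q$,
\begin{equation}\label{eq:heat}
\|\nabla^jS(t)f\|_{\infty,q}\le Ct^{-\frac j2-\frac12(\frac1p-\frac1q)}\|f\|_{\infty,p},
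\end{equation}
and for $j\ge1$ the kernel of $\nabla_H^je^{t\Delta_H}R_iR_k$ has $L^1$ norm at most $Ct^{-j/2}$; cf.\ \cite[Sections 4 and 5]{G}. Define
\[
\cB(u,f)=\int_0^tS(t-s)\dv(u\otimes f)\,ds,\qquad \Pi(F)=-\int_0^t\nabla_He^{(t-s)\Delta_H}R_iR_k\overline{F_{ik}}\,ds
\]
and, for $p=1$ and $p=\infty$,
\[
\|f\|_{X_p(T)}=\sup_{0<t\le T}t^{\frac12-\frac1{2p}}\big(\|f(t)\|_{\infty,p}+t^{1/2}\|\nabla f(t)\|_{\infty,p}\big).
\]
A \emph{mild solution} on $(0,T]$ is a field $v\in X_1(T)$ with $\dv_H\overline v=0$ and
\begin{equation}\label{eq:mild}
v=Sa-\cB(u,v)+\Pi(v\otimes v).
\end{equation}
This is the integral equation of \cite{G}, and the solutions constructed there belong to $X_1(T)$. A mild solution is \emph{global} if this holds for every $T$.

Since $\|f\|_\infty\le\|f\|_{\infty,1}+\|\partial_zf\|_{\infty,1}$, a mild solution satisfies $|u|\le C\|v\|_{X_1}t^{-1/2}$ for $t\le1$. Restarting \eqref{eq:mild} at positive times and using \eqref{eq:heat} twice gives $\nabla v\in L^\infty(L^2)$ and then $\nabla v\in L^\infty$. Schauder estimates now apply repeatedly, because they gain two derivatives and $w$ loses one. Thus $v$ is a smooth solution of \eqref{eq:PE}, \eqref{eq:bc} for $t>0$. All its derivatives are bounded on $[t_0,T]$ in terms of $t_0$, $T$ and $\|v\|_{X_1(T)}$.

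We measure the concentration of the datum by
\[
m(a,T)=\sup_{0<t\le T}t^{1/2}\|S(t)a\|_\infty,\qquad m(a)=\lim_{T\to0}m(a,T).
\]

\begin{theorem}[Global well-posedness]\label{t:gwp}
For every $A>0$ there is $R_0\ge A$, and for every $R\ge R_0$ there is $\ve>0$, with the following property. If $a\in L^\infty_\sigma(L^1)$, $\|a\|_{\infty,1}\le A$ and $m(a)<\ve$, then there is exactly one global mild solution with $\lim_{T\to0}\|v\|_{X_1(T)}\le R$. If $m(a)=0$, every mild solution with datum $a$ is a restriction of this one.
\end{theorem}

\begin{corollary}\label{c:gwp}
\textup{(a)} For $1<p\le\infty$, every $a\in L^\infty_\sigma(L^p)$ has a unique global mild solution.

\textup{(b)} Every local mild solution, with any datum in $L^\infty_\sigma(L^1)$, has a unique global extension.
\end{corollary}

\begin{remark}
One has $m(a)=0$ whenever the functions $a(x,\cdot)$ are uniformly integrable, however they depend on $x$. The proof in \cite{G} uses the continuous part $a_1$ through the property $t^{1/2}\|\nabla S(t)a_1\|_{\infty,1}\to0$. This property gives $m(a_1+a_2)\le C\|a_2\|_{\infty,1}$, so Theorem~\ref{t:gwp} covers those data. Corollary~\ref{c:gwp}(b) removes the periodicity assumption from \cite[Theorem 2.4]{G}.
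\end{remark}

The restriction $p>1$ is sharp, and the hypothesis on $m(a)$ cannot be omitted.

\begin{theorem}[Non-uniqueness]\label{t:non}
There is $a\in L^\infty_\sigma(L^1)$ with uncountably many global mild solutions. The datum has the form $(a_1(x_1,z),0)$, is compactly supported in $x_1$, is smooth for $x_1\ne0$, and satisfies $|a|\le C(|x_1|+z)^{-1}$.
\end{theorem}

This datum just fails to be square integrable in $(x_1,z)$, in agreement with \cite{LLTW}. We do not know whether every datum in $L^\infty_\sigma(L^1)$ has at least one mild solution, and we make no claim about Leray--Hopf solutions.

\section{Estimates for the heat equation with a critical drift}\label{s:loc}

In this section $T\le1$. We write $L=\partial_t+u\cdot\nabla-\Delta$ and
\[
[f]=\sup_{0<t\le T}\big(\|\overline f\|_\infty+\|If\|_\infty+t^{1/2}\|\nabla_HIf\|_\infty\big),\qquad \|f\|_Y=\|f\|_{X_1}^{1/2}\|f\|_{X_\infty}^{1/2}.
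\]
Then $[f]\le C\|f\|_{X_1}$ and $\|f(t)\|_{\infty,2}\le t^{-1/4}\|f\|_Y$.

\begin{lemma}\label{l:bil}
Let $u=(v,-\dv_HIv)$ with $\dv_H\overline v=0$, and let $D=\sup t^{1/2}\|u\|_\infty$. Then
\begin{gather*}
\|\cB(u,f)\|_{X_1}\le CD\|f\|_{X_1},\qquad \|\cB(u,f)\|_{X_\infty}\le CD(\|f\|_{X_\infty}+\|f\|_Y),\\
[\cB(u,f)]\le C[v]\|f\|_Y+C\min\{\|v\|_{X_\infty}\|f\|_{X_1},\|v\|_{X_1}\|f\|_{X_\infty}\},\\
\|\Pi(f\otimes g)\|_{X_1}\le C\min\{\|f\|_{X_1},\|f\|_{X_\infty}\}\|g\|_{X_1}.
\end{gather*}
The last bound also holds for $\Pi(g\otimes f)$, and $\|\Pi(F)\|_{X_\infty}\le T^{1/2}\|\Pi(F)\|_{X_1}$.
\end{lemma}

\begin{proof}
Split the time integrals at $t/2$. On $(0,t/2)$ let all derivatives act on the kernel. On $(t/2,t)$ let one derivative act on the product, using $\dv(u\otimes f)=u\cdot\nabla f$. Then \eqref{eq:heat} gives the first and the last line; for the $X_\infty$ bound we use the $L^\infty(L^2)$ norm of $f$ on $(0,t/2)$. Next,
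\[
\overline{\cB(u,f)}=\int_0^tS(t-s)\dv_H\overline{v\otimes f}\,ds,\qquad I\cB(u,f)=\int_0^tS(t-s)\big(wf+\dv_HI(v\otimes f)\big)ds .
\]
The terms with $v\otimes f$ are treated as before, since $I$ and the mean map $L^\infty(L^1)$ to $L^\infty$. Finally, $\|\nabla^jS(t-s)(wf)\|_\infty\le C(t-s)^{-j/2-1/4}s^{-3/4}[v]\|f\|_Y$ for $j=0,1$.
\end{proof}

\begin{lemma}\label{l:lin}
Let $v$ be a mild solution with $[v]+\sup t^{1/2}\|v\|_\infty\le K$. Let $f\in X_1$ and $g\in X_1\cap X_\infty$ be smooth for $t>0$, with $f+\cB(u,f)=g$. There are $C$ and $\gamma\in(0,1)$, depending only on $K$, such that
\[
\|f\|_{X_1}\le C\|g\|_{X_1},\qquad \|f\|_{X_\infty}\le C\|g\|_{X_\infty}+C\|g\|_{X_\infty}^\gamma\|g\|_{X_1}^{1-\gamma}.
\]
\end{lemma}

\begin{proof}
For scalar $\varphi$,
\[
u\cdot\nabla\varphi=\overline v\cdot\nabla_H\varphi+\partial_z(Iv\cdot\nabla_H\varphi)-\dv_H(Iv\,\partial_z\varphi).
\]
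Hence $L=\partial_t-\dv((1+Q)\nabla)+\overline v\cdot\nabla_H$ with $Q$ skew-symmetric and $|Q|+|\overline v|\le CK$. The adjoint has the same form. We use two classical facts about such operators, with constants depending only on $K$ \cite{Ar,AS}. The fundamental solution satisfies $0\le\Gamma(t,X;s,Y)\le CG_{C(t-s)}(X-Y)$, where $G$ is the Gauss kernel on $\R^3$. Moreover, for $r\le r'\le1$, the oscillation of a solution on a parabolic cylinder of radius $r$ is at most $C(r/r')^{2\gamma}$ times its supremum on the cylinder of radius $r'$ with the same vertex.

Since $|u|\le CKt^{-1/2}$, the interior gradient estimate on cylinders of radius $\frac12\sqrt{t-s}$ gives $|\nabla_X\Gamma|\le C(t-s)^{-1/2}G_{C(t-s)}$. The functions $\Gamma$ and $\nabla_X\Gamma$ solve the adjoint equation in $(s,Y)$. For $s\le t/2$, apply the oscillation bound with $r=\frac12\sqrt s$ and $r'=\frac12\sqrt t$, and then the gradient estimate at radius $r$. This yields
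\begin{equation}\label{eq:ker}
|\nabla_Y\Gamma|+t^{1/2}|\nabla_X\nabla_Y\Gamma|\le Cs^{-1/2}(s/t)^\gamma G_{Ct}(X-Y).
\end{equation}

The difference $\varphi=f-g$ solves $L\varphi=-\dv(u\otimes g)$. Also $\varphi(s)=\dv\Phi(s)$ with $\|\Phi(s)\|_{\infty,1}=O(s^{1/2})$. By \eqref{eq:ker}, the contribution of $\varphi(s)$ to $\varphi(t)$ vanishes as $s\to0$. Therefore
\[
\varphi(t)=\int_0^{t/2}\!\!\int\nabla_Y\Gamma\cdot(u\otimes g)\,dY\,ds-\int_{t/2}^t\int\Gamma\,u\cdot\nabla g\,dY\,ds .
\]
The second term is bounded in $X_p$ by $C\|g\|_{X_p}$. The first term, and $t^{1/2}$ times its gradient, are bounded pointwise by $C\int_0^{t/2}s^{-1}(s/t)^\gamma G_{Ct}*|g(s)|\,ds$. This proves the $X_1$ bound. For the $X_\infty$ bound insert
\[
\|G_{Ct}*|g(s)|\|_\infty\le C\big(s^{-1/2}\|g\|_{X_\infty}\big)^\gamma\big(t^{-1/2}\|g\|_{X_1}\big)^{1-\gamma}.\qedhere
\]
\end{proof}

\begin{proposition}\label{p:apriori}
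For $A>0$ there are $R_0\ge A$ and $\ve_1>0$ such that every mild solution $v\in L^\infty(0,T;W^{1,\infty})$ with $\|a\|_{\infty,1}\le A$ and $m(a,T)+T^{1/2}\le\ve_1$ satisfies $\|v\|_{X_1}\le R_0$ and $\|v\|_{X_\infty}\le1$.
\end{proposition}

\begin{proof}
We have $[Sa]\le C_0A$ with $C_0\ge3$, and $\|Sa\|_{X_\infty}\le Cm(a,T)$. Put $K=2C_0A$ and let $\eta\in(0,1)$. The bounds $[v]\le K$ and $\|v\|_{X_\infty}\le\eta$ hold on a short interval, and both quantities depend continuously on its length. It suffices to improve them.

Apply Lemma~\ref{l:lin} with $f=v$ and $g=Sa+\Pi(v\otimes v)$. It gives $\|v\|_{X_1}\le C(A+\eta\|v\|_{X_1})$, hence $\|v\|_{X_1}\le R_0:=2CA$ for small $\eta$. Lemma~\ref{l:bil} then gives $[v]\le C_0A+C\eta^{1/2}<K$ for small $\eta$. Finally $\|g\|_{X_\infty}\le C\ve_1$, so $\|v\|_{X_\infty}\le C\ve_1^\gamma<\eta$ for small $\ve_1$.
\end{proof}

\begin{proposition}\label{p:uni}
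For $R>0$ there is $\ve_2>0$ such that, if $\|a\|_{\infty,1}\le R$ and $m(a,T)+T^{1/2}\le\ve_2$, there is at most one mild solution with $\|v\|_{X_1(T)}\le R$.
\end{proposition}

\begin{proof}
Let $v,\tilde v$ be two such solutions. Constants depend on $R$. Lemma~\ref{l:lin}, applied as above, gives $\eta:=\|v\|_{X_\infty}+\|\tilde v\|_{X_\infty}\le C\ve_2^\gamma$. The difference $f=v-\tilde v$ satisfies
\[
f+\cB(u,f)=g:=-\cB(u-\tilde u,\tilde v)+\Pi(f\otimes v+\tilde v\otimes f).
\]
Let $D=[f]+\|f\|_{X_\infty}$, so that $|u-\tilde u|\le CDt^{-1/2}$. Lemma~\ref{l:bil} gives $\|g\|_{X_1}\le C(D+\eta\|f\|_{X_1})$. By Lemma~\ref{l:lin}, $\|f\|_{X_1}+\|g\|_{X_1}\le CD$ for small $\eta$. Next, $\|g\|_{X_\infty}\le C\eta^{1/2}D$, and so $\|f\|_{X_\infty}\le C\eta^{\gamma/2}D$. Using Lemma~\ref{l:bil} once more,
\[
[f]\le C\big(\|f\|_Y+[f]\|\tilde v\|_Y+\eta\|f\|_{X_1}\big)\le C\eta^{\gamma/4}D .
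\]
Hence $D=0$ if $\ve_2$ is small.
\end{proof}

\section{Uniformly local a priori estimates}\label{s:glob}

In this section $T^*<\infty$, and $v$ is a mild solution which is bounded, with all derivatives, on $[0,T]$ for every $T<T^*$. We write $B_r(x_0)$ for horizontal discs, $F=\overline{v\otimes v}$, and
\[
e_r(t)=\sup_{x_0}r^{-2}\int_{B_r(x_0)\times J}|v(t)|^2 .
\]
Up to a function of time, the pressure on $B_{2r}(x_0)$ is
\begin{equation}\label{eq:press}
\pi=R_iR_k(1_{B_{4r}(x_0)}F_{ik})+\pi_2,\qquad |\pi_2|\le Cr\int_{|x-x_0|>4r}\frac{|F|}{|x-x_0|^3}\,dx\le Ce_r .
\end{equation}

\begin{lemma}\label{l:energy}
We have $\displaystyle\sup_{t<T^*}e_1(t)+\sup_{x_0}\int_0^{T^*}\!\!\int_{B_1(x_0)\times J}|\nabla v|^2<\infty$.
\end{lemma}

\begin{proof}
For $r\ge1$ and $t_0\le t<T^*$ let
\[
y_r(t)=\sup_{t_0\le s\le t}e_r(s)+\sup_{x_0}r^{-2}\int_{t_0}^t\int_{B_r(x_0)\times J}|\nabla v|^2 .
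\]
Multiply \eqref{eq:PE} by $v$ times a horizontal cut-off at scale $r$. The cut-off does not depend on $z$, so $w$ drops out. By \eqref{eq:press} and the boundedness of $R_iR_k$ on $L^{3/2}$,
\begin{equation}\label{eq:en}
y_r(t)\le Ce_r(t_0)+C\int_{t_0}^t\big(r^{-2}e_r+r^{-1}e_r^{3/2}\big)ds+C\sup_{x_0}r^{-3}\int_{t_0}^t\int_{B_r(x_0)\times J}|v|^3
\end{equation}
with an absolute constant $C$.

First take $t_0=0$. As $v$ is bounded on $[0,t]$, the integrals in \eqref{eq:en} are $O(1/r)$. Thus
\begin{equation}\label{eq:density}
\limsup_{r\to\infty}e_r(t)\le E:=C\|v(0)\|_\infty^2\qquad\text{for every }t<T^* .
\end{equation}

Second, sum the inequality $\|v\|_3^3\le C\|v\|_2^{3/2}\|v\|_{H^1}^{3/2}$ over unit cubes. For $t-t_0\le1$, the last term of \eqref{eq:en} is then at most $C(t-t_0)^{1/4}y_r^{3/2}$. Hence
\[
y_r(t)\le Ce_r(t_0)+C(t-t_0)^{1/4}\big(y_r(t)+y_r(t)^{3/2}\big).
\]
By continuity there is $\tau>0$, depending on $E$ but not on $r$, such that $e_r(t_0)\le E+1$ implies $y_r\le C(E+1)$ for $t-t_0\le\tau$. Choose $t_0=\max\{0,T^*-\tau\}$, and then choose $r$ by \eqref{eq:density}.
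\end{proof}

\begin{proposition}\label{p:sup}
The solution $v$ is bounded on $\Omega\times[0,T^*)$.
\end{proposition}

\begin{proof}
All bounds below are uniform in the centre $x_0$ of the discs. Spaces $L^q_{t}$ are space-time Lebesgue spaces up to time $T^*$, over discs of fixed radius. By Lemma~\ref{l:energy} and the Gagliardo--Nirenberg inequalities in three and two dimensions, $v\in L^{10/3}_t$ and $n:=\|v\|_{L^2(J)}\in L^4_t$. Thus $F\in L^2_t$, and $\pi\in L^2_t$ by \eqref{eq:press}.

Let $\eta=\chi^2$, where $\chi\in C_c^\infty(B_2)$ is nonnegative and equals $1$ on $B_1$. Then $g=\eta v$ solves
\begin{equation}\label{eq:g}
Lg=-\nabla_H(\eta\pi)+\pi\nabla_H\eta+(v\cdot\nabla_H\eta)v-2\nabla_H\eta\cdot\nabla_Hv-v\Delta_H\eta .
\end{equation}

\emph{Step 1: an $L^6$ bound.} Put $\pi_g=R_iR_k(\eta F_{ik})$. Then
\[
-\Delta_H(\eta\pi-\pi_g)=-2\dv_H(\pi\nabla_H\eta+F\nabla_H\eta)+\pi\Delta_H\eta+F_{ik}\partial_i\partial_k\eta ,
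\]
so $\nabla_H(\eta\pi-\pi_g)\in L^2_t$. Therefore $Lg=-\nabla_H\pi_g+H+(v\cdot\nabla_H\eta)v$ with $H\in L^2_t$. The last term is bounded by $C|v|^{3/2}|g|^{1/2}$. Testing with $|g|^4g$ gives
\[
\frac d{dt}\|g\|_6^6+3\big\||g|^2\nabla g\big\|_2^2\le C\int\pi_g^2|g|^4+C\int|H||g|^5+C\int|v|^{3/2}|g|^{11/2}.
\]
Let $G=\|g\|_{L^6(J)}$. Since $|\eta F|\le nG$, the planar Ladyzhenskaya inequality for $G^3$ yields
\[
\int\pi_g^2|g|^4\le\|\pi_g\|_3^2\|G\|_{12}^4\le C\|n\|_{L^4(B_2)}^2\|G^3\|_4^2\le C\|n\|_{L^4(B_2)}^2\|g\|_6^3\big\||g|^2\nabla g\big\|_2 .
\]
Let $\mathcal Y=\sup_t\|g\|_6^6+\int\||g|^2\nabla g\|_2^2\,dt$, taken up to any $T<T^*$. Gronwall's and H\"older's inequalities give $\mathcal Y\le C(1+\|g\|_{L^{10}_t}^{11/2})$. As $\|g\|_{L^{10}_t}^6\le C\mathcal Y$, we find $\mathcal Y\le C$. Consequently $v\in L^{10}_t$ and $\|v\|_{L^6(J)}\in L^{12}_t$, whence $F,\pi\in L^6_t$.

\emph{Step 2: boundedness.} Now \eqref{eq:g} reads $Lg=\dv F_1+F_0$, with $F_1\in L^6_t$ and $F_0\in L^5_t$ supported over $B_2$. Let $g$ denote a component of $\pm g$. For $k\ge\|g(0)\|_\infty$, let $A_k$ be the space-time measure of $\{g>k\}$. Test with $(g-k)_+$. The drift drops out, and
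\[
\|(g-k)_+\|_{L^{10/3}_t}^2\le CA_k^{2/3}+C\|(g-k)_+\|_{L^{10/3}_t}A_k^{1/2}.
\]
Thus $(l-k)A_l^{3/10}\le CA_k^{1/3}$ for $l>k$. Since $\frac13>\frac3{10}$, Stampacchia's iteration gives $A_k=0$ for some $k\le C$.
\end{proof}

\section{Self-similar profiles of the Burgers equation}\label{s:burg}

From now on $x$ is a single real variable, $\xi=x/\sqrt t$, $\langle s\rangle=(1+s^2)^{1/2}$ and $\rho=(x^2+t)^{1/2}$. Fix $\alpha_0=22$. For $0\le\alpha\le\alpha_0$ define
\[
\phi_\alpha=e^{\partial_\xi^2}|\xi|^\alpha,\qquad b_\alpha=-2\phi_\alpha'/\phi_\alpha,\qquad k_\alpha=\xi/2-b_\alpha,\qquad \cA_\alpha f=-(f'+k_\alpha f)' .
\]
Then $\phi_\alpha''+\frac\xi2\phi_\alpha'=\frac\alpha2\phi_\alpha$. By the Cole--Hopf formula, $t^{-1/2}b_\alpha(\xi)$ solves the Burgers equation with datum $-2\alpha/x$. This function is homogeneous and smooth in $(\alpha,x,t)$ for $t\ge0$, $(x,t)\ne0$. Hence it is a \emph{symbol of degree $-1$}: its derivatives $\partial_\alpha^l\partial_t^i\partial_x^j$ are $O(\rho^{-1-2i-j})$.

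Let $\beta_\alpha$ be the multiple of $e^{-\xi^2/4}\phi_\alpha^{-2}$ with integral one. Then $\beta_\alpha'=-k_\alpha\beta_\alpha$ and $\cA_\alpha\beta_\alpha=0$. This is the neutral mode.

We omit the index when $\alpha=\alpha_0$. The function $b$ is odd, rational and negative for $\xi>0$. It satisfies $b'(0)=-\alpha_0$ and $b''+kb'+b/2=0$. Since $e^{\xi^2/4}\phi$ is log-convex, $b'\le1$. For $0\le n\le\alpha_0$, the function $h_n=\phi_{\alpha_0-n}/\phi$ is comparable to $\jx^{-n}$ and satisfies
\begin{equation}\label{eq:h}
-h_n''-kh_n'=\tfrac n2h_n,\qquad |h_n'|\le Ch_n .
\end{equation}

\begin{lemma}\label{l:bar}
Uniformly in $\alpha$, the following hold.

\textup{(i)} $\cA_\alpha\jx^{-3}\ge\frac12\jx^{-3}-C_1\beta_\alpha$.

\textup{(ii)} On $\xi\ge0$ there are functions $\omega_\alpha$, comparable to $\jx^{-2}$, with $\cA_\alpha\omega_\alpha\ge\frac14\jx^{-2}$ and $|\omega_\alpha'|+|\partial_\alpha\omega_\alpha|+|\partial_\alpha^2\omega_\alpha|\le C\omega_\alpha$.
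\end{lemma}

\begin{proof}
We have $\cA_\alpha\jx^{-n}=(\frac{n-1}2+O(\jx^{-2}))\jx^{-n}$. This gives (i). It also gives $\cA_\alpha\jx^{-2}\ge\frac14\jx^{-2}$ for $\xi\ge\xi_0$. Choose a smooth nonincreasing $j_0\ge0$ with compact support in $[0,\infty)$ and $j_0'\le-1$ on $[0,\xi_0]$. The positive function $\omega^1=\beta_\alpha(1+\int_0^\xi j_0/\beta_\alpha)$ has Gaussian decay, and $\cA_\alpha\omega^1=-j_0'$. Take $\omega_\alpha=\jx^{-2}+K\omega^1$ with $K$ large.
\end{proof}

The next lemma provides the sign which makes the flow unstable. Put $\cC=-\partial_\xi^2-k\partial_\xi-(\frac32+b')$, and let $c$ be the odd solution of $\cC c=0$ with $c'(0)=1$.

\begin{lemma}\label{l:cd}
The function $t^{-3/2}c(\xi)$ is a symbol of degree $-3$, and $c'+kc>0$ on $\R$. There is a solution $d>0$ of
\[
\cC d=\beta(c'+kc)=\beta c'-\beta'c
\]
with $\jx d+|d'|\le C\jx^{-5}$. In particular $\lambda:=\int_\R d\,d\xi>0$.
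\end{lemma}

\begin{proof}
The equation $\cC c=0$ has rational coefficients. Its formal solutions at infinity are $\xi^{-3}\sum_jc_j\xi^{-2j}$ and a series with the factor $e^{-\xi^2/4}$. So $c$ has a termwise differentiable asymptotic expansion of the first kind \cite[Chapter 5]{CL}, which is the symbol property.

By \eqref{eq:h} and $b'\le1$ we have $\cC h_6\ge\frac12h_6$. Thus $\cC$ obeys the maximum principle on bounded intervals, and $c>0$ on $(0,\infty)$.

The even function $j=c'+kc$ satisfies $j(0)=1$ and $j'=-(1+2b')c$. At a positive zero of $1+2b'$ we have $b''=(k-b)/2>0$. Hence $1+2b'$ changes sign exactly once on $(0,\infty)$, from negative to positive. So $j$ first increases and then strictly decreases. If $j$ had a zero, then eventually $c'\le j\le-\mathrm{const}<0$, contradicting $c>0$. Therefore $j>0$.

Finally, $0$ and $Ch_6$ are a sub- and a supersolution of $\cC d=\beta j$, which gives $0<d\le Ch_6$. The bound for $d'$ follows from the equation on intervals of length $\jx^{-1}$.
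\end{proof}

\section{Estimates for an unstable plane flow}\label{s:inst}

We consider flows $(v(x,z,t),0)$ with $x=x_1$ and $\overline v=0$. For them \eqref{eq:PE} becomes $Lv=\partial_x\overline{v^2}$. Put
\[
\zeta=z/\sqrt t,\qquad \tau=\log t,\qquad y=\zeta/\jx=z/\rho,\qquad U=\sqrt t\,v,\qquad W=\sqrt t\,w .
\]
From now on $\nabla$ and $\Delta$ act on $(\xi,\zeta)$ when applied to functions of these variables, and the bar is the mean over $0<\zeta<t^{-1/2}$. Let
\[
\cH=\partial_\tau-\tfrac12(\xi\partial_\xi+\zeta\partial_\zeta)-\Delta,\qquad \cL=\cH+U\partial_\xi+W\partial_\zeta .
\]
Then
\begin{equation}\label{eq:U}
(\cL-\tfrac12)U=\partial_\xi\overline{U^2},\qquad (\cL-1)U_\zeta=0,\qquad W=-\int_0^\zeta U_\xi .
\end{equation}

\subsection*{The approximate solution}
Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. For $\ell$ large and $\delta$ small set $M=e^{2/\delta^2}$, $\alpha(y)=\alpha_0\chi(\delta^2\log y)$, and
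\begin{equation}\label{eq:app}
U^0=\chi(4M|x|)\Big(b_{\alpha(y)}(\xi)-\frac\delta2\zeta^2c(\xi)\chi(y/\ell)\Big),\qquad U^a=U^0-\overline{U^0}.
\end{equation}
Thus $U^0$ is odd in $\xi$ and vanishes for $y\ge M$. For small $t$ it also vanishes near $z=1$. Moreover $|(y\partial_y)^j\alpha|\le C\delta^2$ for $j\ge1$.

Fix an even $\psi\in C_c^\infty(\R)$ with $\psi(0)=1$ and $\int\psi=0$. For $0<t_0<T$, $\tau_0=\log t_0$ and $0<\theta\le1$, let $U$ and $\tU=U+f$ be the solutions on $[t_0,T]$ with
\[
U(\tau_0)=U^a(\tau_0),\qquad f(\tau_0)=\theta\beta(\xi)\psi(\delta\zeta).
\]
They exist by Corollary~\ref{c:gwp}, whose proof does not use this section. By uniqueness $U$ is odd in $\xi$. The equation $Lv=\partial_x\overline{v^2}$ is local in $x$. Hence the solutions decay rapidly in $x$, and all weighted norms below are finite and continuous in $\tau$ and $\theta$.

The parameters are chosen in this order: a small absolute constant $\kappa$, then $\ell$, then $\delta$, and finally $T$ and an amplitude bound $\theta_*$. Constants $C$ are independent of $\ell,\delta,T,t_0,\theta$. Constants $C_*$ may depend on $\ell$ and $\delta$ only. We take $T$ and $\theta_*$ so small that $C_*(\sqrt T+\theta_*)\le\delta^2$ for the finitely many $C_*$ that occur. The symbol $o(\cdot)$ refers to $\delta\to0$ with $\ell$ fixed, uniformly in the remaining parameters.

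Local estimates are applied in the original variables, on parabolic cylinders of radius $\sqrt t/10$, after reflection at the walls. On such cylinders $\jx$, $\jz$ and $\jy$ vary by bounded factors. Suppose $(\cL+q)\varphi=F$ with $|q|\le C$, and that the drift $(U,W)$ is bounded by $\Lambda\ge1$. The $W^{2,1}_p$ estimates \cite[Chapter IV]{LSU} give, at the vertex,
\begin{equation}\label{eq:LE}
|\nabla\varphi|\le C\Lambda\big(\sup|\varphi|+\sup|F|\big).
\end{equation}
With a constant depending on $\Lambda$, one may add the local $C^{1/2}$ seminorm of $\nabla\varphi$ on the left and replace $\sup|\varphi|$ by the mean of $|\varphi|$. If the cylinder is truncated at $t_0$, the $C^2$ norm of $\varphi(\tau_0)$ is added on the right.

Both solutions will be shown to satisfy
\begin{equation}\label{eq:H}
|U-U^a|+|\partial_\xi(U-U^a)|\le\delta^{1/2}\jx^{-2}.
\end{equation}
We record some consequences. The mean satisfies $|\partial_\xi^j\overline{U^0}|\le C\jx^{-j}\min\{\jx^{-1},M\sqrt t\}$. On the set where $\chi(4M|x|)\ne1$ we have $\jx^{-1}\le4M\sqrt t$. Also $|\alpha(y)-\alpha(y')|\le C\delta^2|\log(y/y')|$. Hence \eqref{eq:H} implies
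\begin{gather}
\jx|U|+\jx^2\big(|U_\xi|+|W|/\zeta\big)\le C,\label{eq:H1}\\
|U-b_{\alpha(\zeta)}|+|U_\xi-b'_{\alpha(\zeta)}|+|W/\zeta+b'_{\alpha(\zeta)}|\le C\delta^{1/2},\label{eq:H2}\\
|U-b|+\jx|W/\zeta+b'|\le C\delta^{1/2}\quad\text{in the wedge }\cW=\{y\le1/\delta\}.\label{eq:H3}
\end{gather}
All statements about $\cW$ hold equally for wedges of a fixed multiple of this opening. We use this to apply \eqref{eq:LE} up to the edge of $\cW$. In $\cW$ one may take $\Lambda=C\jy$.

\begin{lemma}\label{l:kato}
As long as $U$ satisfies \eqref{eq:H}, we have $\int(|U|+|\nabla U|)\,d\zeta+|W|\le C_*$. The same holds for $\tU$.
\end{lemma}

\begin{proof}
We use the original variables. Let $K=\sup_t\|v\|_{\infty,1}$. By \eqref{eq:H1}, $|\partial_x\overline{v^2}|\le CK\rho^{-2}$. Let $P$ solve $P_t-P_{xx}=\partial_x\overline{v^2}$ with $P(t_0)=0$. Duhamel's formula gives $|P_x|\le CKt^{-1/2}$. As $L(v-P)=-vP_x$, the function $q=\overline{|v-P|}$ satisfies
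\[
q_t-q_{xx}+\partial_x\overline{v|v-P|}\le CK^2t^{-1/2},\qquad \big|\overline{v|v-P|}\big|\le Ct^{-1/2}q .
\]
Fix $t$ and test with $\exp(-\langle(x-x_0)/\sqrt t\rangle)$ on $[t_0,t]$. Since $\int_0^t(t^{-1}+t^{-1/2}s^{-1/2})\,ds=3$, the means of $q$ over intervals of length $\sqrt t$ are at most $C_*+CK^2\sqrt T$. The local boundedness estimate for subsolutions \cite{AS} gives the same bound for $q$ itself. Now $\overline v=0$ implies $|P|\le q$, so $K\le2\sup q$. By continuity $K\le C_*$.

The primitive $V=\int_0^zv$ is bounded by $K$, vanishes at the walls, and solves
\[
V_t-\Delta V-vV_x=-2\int_0^zvv_x\,dz'+z\,\partial_x\overline{v^2}=O(K/t).
\]
By \eqref{eq:LE}, $|w|=|V_x|\le C_*t^{-1/2}$. Finally apply \eqref{eq:LE} to $U$, with $\Lambda=C_*$ and with means on the right, and integrate in $\zeta$.
\end{proof}

The converging flow pushes fluid away from the wall. The next lemma expresses this. Put $\Psi_n=\jx^{-3}\jy^n$.

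\begin{lemma}\label{l:out}
There is an absolute constant $c_0>0$ with the following property. Assume \eqref{eq:H3} and let $n\in\{2,4,6\}$. Suppose that $\varphi$ is bounded, $|(\cL-1)\varphi|\le A\Psi_n$ in $\cW$, $|\varphi|\le A\Psi_n$ on $\partial\cW$, and $|\varphi(\tau_0)|\le A'\Psi_n$. Then $|\varphi|\le C(A+A'e^{-c_0(\tau-\tau_0)})\Psi_n$ in $\cW$.
\end{lemma}

\begin{proof}
Let $\cL_0=\cH+b\partial_\xi-\zeta b'\partial_\zeta$. By \eqref{eq:h},
\[
(\cL_0-1)(\zeta^jh_i)=\big(\tfrac i2-\tfrac j2-1-jb'\big)\zeta^jh_i-j(j-1)\zeta^{j-2}h_i .
\]
Let $j\le6$. For $i=j+3$ the first bracket tends to $\frac12$ as $|\xi|\to\infty$. For $i=22$ it is at least $1$ everywhere. Hence, for large $K$, the function $H_j=\zeta^j(h_{j+3}+Kh_{22})$ is comparable to $\jx^{-3}y^j$, and $(\cL_0-1)H_j\ge\frac14H_j-Cj(j-1)H_{j-2}$.

A combination $H$ of $H_0,H_2,\dots,H_n$ with suitable positive coefficients is thus comparable to $\Psi_n$ and satisfies $(\cL_0-1)H\ge\frac18H$. Since $|H_\xi|+\zeta|H_\zeta|\le CH$, \eqref{eq:H3} gives $(\cL-1)H\ge\frac1{10}H$. Apply the comparison principle with $c_0=\frac1{10}$.
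\end{proof}

\subsection*{The symmetric solution}
In the odd class the neutral mode is absent, and $U$ stays close to $U^a$.

\begin{proposition}\label{p:base}
On $[t_0,T]$ the solution $U$ satisfies \eqref{eq:H} with $C\delta\ell^3$ in place of $\delta^{1/2}$. Moreover
\begin{gather}
|U-b_{\alpha(\zeta)}|+|U_\xi-b'_{\alpha(\zeta)}|+\zeta|U_\zeta|\le C\delta\ell^3(1+|\xi|+\zeta)^{-\kappa}+C\delta^2,\label{eq:dev}\\
|\nabla e|\le C\delta\ell^{-1}\jx\Psi_3\quad\text{in }\cW,\qquad\text{where }e=U_\zeta+\delta\zeta c .\label{eq:e}
\end{gather}
\end{proposition}

\begin{proof}
By continuity we may assume \eqref{eq:H}, provided we improve it. Put $r=U-U^a$ and
\[
\Theta(\zeta)=\delta\ell^3\jz^{-\kappa}\chi(\zeta/M)+\delta^2,\qquad \Phi=\Theta(\zeta)\,\omega_{\alpha(\zeta)}(|\xi|).
\]
For small $\delta$, $\Theta$ is comparable to $\delta\ell^3\jz^{-\kappa}+\delta^2$, and $\jz|\Theta'|+\jz^2|\Theta''|\le C\kappa\Theta$. Also $\Phi_\zeta=0$ at the walls.

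\emph{Step 1: residuals.} We have
\[
(\cL-\tfrac12+U^a_\xi)r=\partial_\xi\overline{U^2}-E,\qquad (\cL-1)r_\zeta=-E_1,
\]
where $E=(\cH-\frac12)U^a+U^aU^a_\xi+WU^a_\zeta$ and $E_1=(\cL-1)U^0_\zeta$. By \eqref{eq:H1} and the symbol bounds, each of $\partial_t$, $\partial_x^2$, $\partial_z^2$, $v\partial_x$, $w\partial_z$ costs a factor $\rho^{-2}$ when applied to the terms of \eqref{eq:app}. In similarity variables this factor is $\jx^{-2}$.

In $E$ the terms with frozen $\alpha$ cancel, by the Burgers equation. Terms with a derivative of $\alpha$ are $O(\delta^2\jx^{-3})$. Terms containing $c$ are $O(\delta\ell^2\jx^{-3})$ and are supported in $y\le2\ell$, where $\jx^{-1}\le C\ell\jz^{-1}$. The cut-off in $x$ and the mean contribute $C_*\sqrt t\jx^{-2}$. So does $\partial_\xi\overline{U^2}$, by Lemma~\ref{l:kato}. The same counting applies to $E_1$, without any cancellation. Thus
\[
|E|+|\partial_\xi\overline{U^2}|+\zeta|E_1|\le C\Phi .
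\]

\emph{Step 2: barriers.} For $\xi>0$, Lemma~\ref{l:bar}(ii) and \eqref{eq:H1}, \eqref{eq:H2} give
\[
(\cL-\tfrac12+U^a_\xi)\Phi=\Theta\cA_{\alpha(\zeta)}\omega_{\alpha(\zeta)}+O(\kappa+\delta^{1/2})\Phi\ge\Phi/C .
\]
This fixes $\kappa$. Since $r$ vanishes for $\xi=0$ and for $\tau=\tau_0$, comparison gives $|r|\le C\Phi$. Next,
\[
\zeta(\cL-1)(\Phi/\zeta)=\big(\cL-\tfrac12-W/\zeta\big)\Phi+2\Phi_\zeta/\zeta-2\Phi/\zeta^2 .
\]
By \eqref{eq:H2} this is at least $\Phi/C$ for $\zeta\ge\zeta_1$, where $\zeta_1$ is an absolute constant. For $\zeta\le\zeta_1$, \eqref{eq:LE} gives $|r_\zeta|\le C\Phi$. As $r_\zeta$ vanishes at the top wall and for $\xi=0$, comparison gives $\jz|r_\zeta|\le C\Phi$ everywhere.

Hence $|Wr_\zeta|\le C\Phi$. Moving this term to the right-hand side, \eqref{eq:LE} with $\Lambda=C$ gives $|r_\xi|\le C\Phi$. This improves \eqref{eq:H} as claimed. Together with \eqref{eq:app} it yields \eqref{eq:dev}.

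\emph{Step 3: the wedge.} In $\cW$ we have $\alpha(y)=\alpha_0$, so $|E_1|\le C\delta\jx^{-1}\Psi_1$. This is at most $C\delta\ell^{-1}\Psi_2$ wherever $y\ge\ell$ or $\jx\ge\ell$. In the rest of $\cW$ we have $U^0_\zeta=-\delta\zeta c$. There $(\cL_0-1)(\zeta c)=\zeta\,\cC c=0$, and \eqref{eq:H3} gives
\[
|E_1|=\delta\,|(U-b)\zeta c'+(W+\zeta b')c|\le C\delta^{3/2}\Psi_1 .
\]
At the walls $r_\zeta=0$, and on $y=1/\delta$ Step 2 gives $|r_\zeta|\le C\delta^2\Psi_2$. By Lemma~\ref{l:out}, $|r_\zeta|\le C\delta\ell^{-1}\Psi_2$. By \eqref{eq:LE}, $|\nabla r_\zeta|\le C\delta\ell^{-1}\Psi_3$. Finally, $\nabla(U^0_\zeta+\delta\zeta c)$ is $O(\delta\Psi_1)$ and vanishes unless $y\ge\ell$ or $\jx\ge\ell$. This proves \eqref{eq:e}.
\end{proof}

\subsection*{The perturbation}
Write $\tW=W+g$ and $\sigma=f_\zeta$, and let $\tL$ be the operator with drift $(\tU,\tW)$. By \eqref{eq:U},
\begin{gather}
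(\tL-\tfrac12+U_\xi)f=-gU_\zeta+p,\qquad p=\partial_\xi\overline{(U+\tU)f},\label{eq:f}\\
(\tL-1)\sigma=-fU_{\xi\zeta}-gU_{\zeta\zeta}.\label{eq:sigma}
\end{gather}
Define
\[
\mu(\tau)=\int_\R f(\xi,0,\tau)\,d\xi,\qquad \mu^*(\tau)=\sup_{[\tau_0,\tau]}|\mu|,\qquad N(\tau)=\sup_{[\tau_0,\tau]}\sup_{\xi,\zeta}\jx^3|f| .
\]
Then $\theta=\mu(\tau_0)\le\mu^*\le CN$. In the rest of this section we work on an interval $[\tau_0,\tau_1]$, $\tau_1\le\log T$, on which $N\le\theta_*$.

\begin{lemma}\label{l:grad}
The solution $\tU$ satisfies \eqref{eq:H}. Moreover $|g|\le CN\zeta\jx^{-3}$ and $|p|\le\delta^2N\jx^{-3}$ everywhere, and $|\nabla f|\le CN\Psi_1$ in $\cW$.
\end{lemma}

\begin{proof}
Again we may assume \eqref{eq:H} for $\tU$ and improve it. In particular $|f_\xi|\le1$. The primitive $\varphi=\int_0^\zeta f$ vanishes at both walls, $g=-\varphi_\xi$, and
\begin{gather*}
\cH\varphi=-Wf-g\tU-\Xi(\zeta)+\sqrt t\,\zeta\,\Xi(t^{-1/2}),\\
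\Xi(\zeta):=\partial_\xi\int_0^\zeta(2Uf+f^2)=-2Ug+2\int_0^\zeta(U_\xi f+U_\zeta g+ff_\xi).
\end{gather*}
Let $G$ be the supremum of $\jx^3|g|/\zeta$ up to time $\tau$. By \eqref{eq:H1} and \eqref{eq:dev}, $|\cH\varphi|\le C(N+G)\zeta\jx^{-3}$. Also $|\varphi|\le N\zeta\jx^{-3}$. The vertical Dirichlet heat semigroup preserves the bound $|\cdot|\le z$. Use Duhamel's formula on $[\max\{t_0,(1-\vartheta)t\},t]$ and differentiate the horizontal kernel, or the datum if the interval starts at $t_0$. This gives $G\le C\vartheta^{-1/2}N+C\vartheta^{1/2}(N+G)$. Taking $\vartheta$ small, we get $G\le CN$.

Let $N_1$ be the supremum of $\jx^3|\nabla f|$ up to time $\tau$. By Lemma~\ref{l:kato}, $|p|\le C_*\sqrt T(N+N_1)\jx^{-3}$, and \eqref{eq:LE} applies to \eqref{eq:f} with $\Lambda=C_*$. So $N_1\le C_*(N+\sqrt TN_1)$, that is, $N_1\le C_*N\le\delta^2$. This improves \eqref{eq:H} and bounds $p$. The last claim is \eqref{eq:LE} with $\Lambda=C\jy$.
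\end{proof}

\begin{lemma}\label{l:wall}
On each compact set of points $(\xi,\zeta)$ we have $f-\mu\beta=o(N)$ in $C^1$, and hence $g/\zeta+\mu\beta'=o(N)$. Furthermore
\begin{equation}\label{eq:mu}
|\mu'-\delta\lambda\mu|\le C\delta\ell^{-1}\mu^*+\delta N\big(o(1)+Ce^{-c_0(\tau-\tau_0)}\big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:e}, $|\nabla U_\zeta|\le C\delta\jx\Psi_3$ in $\cW$. So the right side of \eqref{eq:sigma} is $O(\delta N\jx^{-1}\Psi_4)$. We have $\sigma=0$ at the walls. On $y=1/\delta$ we have $|\sigma|\le CN\Psi_1\le C\delta^3N\Psi_4$, and initially $|\sigma|\le C\delta\theta\beta$. Lemma~\ref{l:out} and \eqref{eq:LE} give
\begin{equation}\label{eq:sig}
|\sigma|\le C\delta N\Psi_4,\qquad |\nabla\sigma|\le C\delta N\Psi_5\qquad\text{in }\cW .
\end{equation}

On $\zeta=0$ the trace $f_0$ of $f$ satisfies
\[
\partial_\tau f_0+\cA f_0=\sigma_\zeta+\partial_\xi Z,\qquad Z=\overline{(U+\tU)f}-\tfrac12(U+\tU-2b)f_0=O(\delta^{1/2}N\jx^{-3}).
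\]
Integration in $\xi$ yields
\begin{equation}\label{eq:mass}
\mu'=\int_\R\sigma_\zeta(\xi,0,\tau)\,d\xi=O(\delta N).
\end{equation}
The function $F=\int_{-\infty}^\xi(f_0-\mu\beta)$ vanishes at $\tau_0$ and solves
\[
F_\tau-F_{\xi\xi}-kF_\xi=Z+\int_{-\infty}^\xi(\sigma_\zeta-\mu'\beta)=O(\delta^{1/2}N\jx^{-2}).
\]
Here we used that the last integrand has integral zero. Comparison with $h_2$ gives $|F|\le C\delta^{1/2}Nh_2$. On compact sets, \eqref{eq:LE} bounds $f$ in $C^{1,1/2}$ by a multiple of $N$. Interpolation and \eqref{eq:sig} prove the first assertion.

Now put $\hat\sigma=\sigma-\delta\mu\zeta d$. Since $(\cL_0-1)(\zeta d)=\zeta(\beta c'-\beta'c)$ by Lemma~\ref{l:cd}, the leading terms cancel. We obtain $(\tL-1)\hat\sigma=F_1+F_2$, where
\begin{align*}
F_1&=-\mu(\beta e_\xi-\zeta\beta'e_\zeta),\\
F_2&=-(f-\mu\beta)U_{\xi\zeta}-(g+\mu\zeta\beta')U_{\zeta\zeta}-\delta\mu'\zeta d-\delta\mu\big((\tU-b)\zeta d'+(\tW+\zeta b')d\big).
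\end{align*}
By \eqref{eq:e}, $|F_1|\le C\delta\ell^{-1}\mu^*\Psi_6$. The term $F_2$ is $o(\delta N)$ on compact sets and $O(\delta N\jx^{-1}\Psi_4)$ throughout $\cW$. Since $\jx^{-1}\jy^{-2}\to0$ as $|\xi|+\zeta\to\infty$, it follows that $|F_2|\le o(\delta N)\Psi_6$.

On $\zeta=0$ we have $\hat\sigma=0$. On $y=1/\delta$ we have $|\hat\sigma|\le C\delta^3N\Psi_6$ by \eqref{eq:sig}. On the part of the top wall inside $\cW$ we have $\jx\ge\delta T^{-1/2}$, so $|\hat\sigma|\le C\delta N\jx^{-2}\Psi_1=o(\delta N)\Psi_6$. Initially $|\hat\sigma|\le C\delta N\Psi_6$. By Lemma~\ref{l:out} and \eqref{eq:LE}, $\jx^3|\sigma_\zeta-\delta\mu d|$ is bounded on $\zeta=0$ by the right side of \eqref{eq:mu}. Insert this into \eqref{eq:mass}.
\end{proof}

It remains to see that $f$ grows more slowly away from the wall than $\mu$ does.

\begin{lemma}\label{l:far}
We have
\[
N(\tau)\le C\theta e^{\delta\lambda(\tau-\tau_0)/4}+C\delta\ell^3\int_{\tau_0}^\tau e^{\delta\lambda(\tau-s)/4}\mu^*(s)\,ds .
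\]
\end{lemma}

\begin{proof}
Let $\vartheta>0$ be a small absolute constant. Choose a compact set $\mathcal K$, depending on $\vartheta$ and $\ell$, outside which $\ell^3(1+|\xi|+\zeta)^{-\kappa}\le\vartheta$. Put
\[
\mathcal M=\partial_\tau+\cA_{\alpha(\zeta)}+(\tW-\zeta/2)\partial_\zeta-\partial_\zeta^2+1_{\mathcal K^c}(\tU-b_{\alpha(\zeta)})\partial_\xi .
\]
Equation \eqref{eq:f} becomes
\[
\mathcal Mf=-1_{\mathcal K}(\tU-b_{\alpha(\zeta)})f_\xi-(U_\xi-b'_{\alpha(\zeta)})f-gU_\zeta+p .
\]
We use \eqref{eq:dev} and $|f|\le\delta^2$, together with Lemma~\ref{l:wall} on $\mathcal K$ and Lemma~\ref{l:grad} off $\mathcal K$. For small $\delta$ they give
\[
|\mathcal Mf|\le C\delta(\ell^3\mu^*+\vartheta N)\jx^{-3}.
\]
For nonnegative $p_1(\tau),p_2(\tau)$, the function $\Phi=p_1\beta_{\alpha(\zeta)}+p_2\jx^{-3}$ satisfies the Neumann conditions. By Lemma~\ref{l:bar}(i),
\[
\mathcal M\Phi\ge(p_1'-C_1p_2)\beta_{\alpha(\zeta)}+\big(p_2'+\tfrac12p_2-C\vartheta\delta(p_1+p_2)\big)\jx^{-3}.
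\]
With $C_2$ a large absolute constant, define $p_1,p_2$ by
\[
p_1'=C_1p_2,\quad p_1(\tau_0)=0,\qquad p_2=C_2\delta\big(\ell^3\mu^*+\vartheta N+\vartheta p_1\big)+C_2\theta e^{-(\tau-\tau_0)/4}.
\]
Since $\mu^*$, $N$ and $p_1$ are nondecreasing, $p_2'+\frac12p_2\ge\frac14p_2$. Hence $\mathcal M\Phi\ge|\mathcal Mf|$, and comparison gives $|f|\le\Phi$. As $\delta\ell^3$ is small, this yields $N\le C(p_1+\theta)$. Therefore
\[
p_1'\le C\delta\ell^3\mu^*+C\vartheta\delta(p_1+\theta)+C\theta e^{-(\tau-\tau_0)/4}.
\]
Choose $\vartheta$ with $C\vartheta\le\lambda/4$ and apply Gronwall's inequality.
\end{proof}

\begin{proposition}[Instability]\label{p:inst}
The parameters $\ell,\delta,T,\theta_*$ can be fixed, independently of $t_0$ and $\theta$, so that as long as $N\le\theta_*$,
\begin{equation}\label{eq:grow}
\mu(\tau)\ge\tfrac12e^{\delta\lambda(\tau-s)/2}\mu(s)>0\quad(\tau_0\le s\le\tau),\qquad N(\tau)\le C\ell^3\mu(\tau).
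\end{equation}
\end{proposition}

\begin{proof}
Suppose the first inequality holds up to some time. Then $\mu^*\le2\mu$, and Lemma~\ref{l:far} gives the second inequality. By \eqref{eq:mu},
\[
\mu'/\mu\ge\delta\big(\lambda-C\ell^{-1}-o(1)\big)-C\delta\ell^3e^{-c_0(\tau-\tau_0)} .
\]
Choose $\ell$ with $C\ell^{-1}\le\lambda/4$, and then $\delta$ small. Integration gives the first inequality with $\frac34$ in place of $\frac12$. The claim follows by continuity.
\end{proof}

\section{Proof of main results}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{t:gwp}]
Suppose first that $a\in W^{1,\infty}$. The right side of \eqref{eq:mild} preserves the constraint $\dv_H\overline v=0$. Its nonlinear part is bounded in $L^\infty(0,T;W^{1,\infty})$ by $CT^{1/2}$ times the square of the norm of $v$. The contraction principle gives a solution in this space, with life span bounded below in terms of $\|a\|_{W^{1,\infty}}$.

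Assume that its maximal time $T^*$ is finite. By Proposition~\ref{p:sup}, after a shift in time, $|v|\le A'$ on $[0,T^*)$. Then $m(v(t_0),T)\le A'T^{1/2}$ for all $t_0$. Proposition~\ref{p:apriori}, applied from a time $t_0$ close to $T^*$, shows that $\nabla v$ stays bounded as $t\to T^*$. This is a contradiction, so the solution is global.

Now let $\|a\|_{\infty,1}\le A$ and $m(a)<\ve:=\min\{\ve_1(A),\ve_2(R+1)\}$. Choose $T$ with $m(a,T)+T^{1/2}<\ve$. The data $a_n=S(1/n)a$ lie in $W^{1,\infty}$ and satisfy the same two bounds. By Proposition~\ref{p:apriori} their solutions obey $\|v_n\|_{X_1(T)}\le R_0$. They are therefore bounded, with all derivatives, on each $[t_0,T]$. A subsequence converges locally uniformly, with derivatives, for $t>0$.

The contribution of $(0,s)$ to the integrals in \eqref{eq:mild} is $O(s^{1/2})$, uniformly in $n$. So the limit $v$ is a mild solution with $\|v\|_{X_1(T)}\le R_0$. Since $v(T)\in W^{1,\infty}$, it extends globally.

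Two solutions with $\lim_{T\to0}\|v\|_{X_1(T)}\le R$ agree on a short interval by Proposition~\ref{p:uni}. If they agree up to a time $t_1>0$, then $v(t_1)$ is bounded and $m(v(t_1))=0$. The same proposition, which now applies with any $R$, shows that they agree beyond $t_1$. If $m(a)=0$, then $R$ is arbitrary from the start.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:gwp}]
By \eqref{eq:heat}, $m(a,T)\le CT^{\frac12-\frac1{2p}}\|a\|_{\infty,p}$, so $m(a)=0$ for $p>1$. This gives (a). For (b), apply (a) to the bounded datum $v(T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:non}]
Fix the parameters as in Proposition~\ref{p:inst}. Let $c_\infty=\lim_{\xi\to\infty}\xi^3c(\xi)$ and
\[
a^0(x,z)=-\chi(4M|x|)\Big(\frac{2\alpha(z/|x|)}x+\frac{\delta c_\infty z^2}{2x^3}\chi\Big(\frac z{\ell|x|}\Big)\Big),\qquad a=\big(a^0-\overline{a^0},0\big).
\]
We have $|a^0|\le C/|x|$, and $a^0=0$ for $z\ge M|x|$. Hence $a\in L^\infty_\sigma(L^1)$ has the stated properties. As $t_0\to0$, the initial values $t_0^{-1/2}\tU(\tau_0)$ stay bounded in $L^\infty(L^1)$ and converge to $a^0-\overline{a^0}$ in $L^1_{\rm loc}$, uniformly for $0<\theta\le1$.

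Let $\nu_*=\theta_*/(C\ell^3)$ with $C$ from \eqref{eq:grow}, and let $0<\nu<\nu_*$. Fix $t_0$. The quantities $N(\log T)$ and $\mu(\log T)$ depend continuously on $\theta$ and tend to $0$ as $\theta\to0$. Since $N\ge\theta/C$, there is a smallest $\theta_1$ for which $N(\log T)=\theta_*$. For this value, \eqref{eq:grow} gives $\mu(\log T)\ge\nu_*$. So some $\theta\in(0,\theta_1)$ satisfies $\mu(\log T)=\nu$ and $N(\log T)<\theta_*$.

Let $\tilde v_{t_0}$ be the corresponding solution in the original variables. Because $U$ is odd in $\xi$,
\[
\int_\R\tilde v_{t_0}(x,0,T)\,dx=\nu .
\]
By Lemmas~\ref{l:grad} and~\ref{l:kato}, $\|\tilde v_{t_0}(t)\|_{\infty,1}+t^{1/2}\|\nabla\tilde v_{t_0}(t)\|_{\infty,1}\le C_*$ on $[t_0,T]$. As in the proof of Theorem~\ref{t:gwp}, a subsequence converges, as $t_0\to0$, to a mild solution $v^\nu$ on $(0,T]$ with datum $a$.

At time $T$, \eqref{eq:H} bounds $\tilde v_{t_0}(\cdot,0,T)$ by an integrable function independent of $t_0$. Hence $\int_\R v^\nu(x,0,T)\,dx=\nu$. The solutions $v^\nu$, $0<\nu<\nu_*$, are therefore distinct. Each of them is global by Corollary~\ref{c:gwp}(b).
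\end{proof}

\end{document}
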